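# Optimal escape times from sparse hard-disk packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast local Markov chains can escape from a locally stable hard-disk packing, such as a Böröczky packing, whose radii have been reduced by a factor $1-\varepsilon$. A scaling theory of Höllmer, Noirault, Li, Maggs and Krauth predicts an algebraic and a logarithmic class of algorithms. We prove that these classes are distinct, and we find two more. For all but finitely many box sizes and for a small fixed escape threshold, forward event-chain Monte Carlo (ECMC) escapes in $\Theta(\log(1/\varepsilon))$ events, and no local algorithm that moves one disk at a time does better. A Metropolis algorithm with a random range escapes in $\Theta(\log^2(1/\varepsilon))$ trials rather than in a power of $1/\varepsilon$, and this is optimal among all step-length distributions. An event-driven algorithm in which all disks move breaks the logarithmic law: its mean escape time is bounded independently of $\varepsilon$, from every initial configuration.

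## 1 Introduction

In a locally stable packing of hard disks, every disk is held in place by its neighbors. Böröczky [1] showed that such packings can be arbitrarily sparse (see also Kahle [2]). They trap the local Metropolis algorithm, as well as the straight and reflective [3], forward [4] and Newtonian [5] variants of ECMC.

Höllmer, Noirault, Li, Maggs and Krauth [6] turned these traps into a benchmark. They multiplied the radii by $1-\varepsilon$ and counted the moves needed to escape. Scaling arguments and simulations gave optimized escape times $\varepsilon^{-1}$ or $\varepsilon^{-2/3}$ for the Metropolis algorithm and straight ECMC, and $\log(1/\varepsilon)$ for the other ECMC variants. They asked for mathematical results on these times, and we know of none that have appeared since.

Related questions have rigorous answers. Hard-sphere ECMC is ergodic under a density condition [7], and the Metropolis algorithm has been analyzed in Lipschitz domains [8]. In convex bodies, hit-and-run [9] and its coordinate version [10] mix in a time that depends logarithmically on the initial distance to the boundary. For blind search on $\{0,\dots,n\}$, the best step distribution needs $\Theta(\log^2 n)$ steps [11]. Deterministic billiards make a bounded number of collisions in a nondegenerate corner [12, 13], although this number can be exponential in the dimension [14]. None of these results gives an escape time for ECMC, which is non-reversible and randomizes a single angle per event.

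In this work, we prove the bounds of Table 1. The logarithmic law for forward ECMC comes from a virial identity for collisions, combined with the forward–backward martingale method of Lyons and Zheng [15]. The argument needs no irreducibility.

| Algorithm | Prediction of [6] | Proved here |
|---|---|---|
| Metropolis, square, best range | $\varepsilon^{-1}$ | $\gtrsim \varepsilon^{-1}\log^{-1/2}(1/\varepsilon)$ |
| Metropolis, cross, best range | $\varepsilon^{-2/3}$ | $\gtrsim \varepsilon^{-2/3}\log^{-1/3}(1/\varepsilon)$ |
| Straight ECMC | $\varepsilon^{-2/3}$ | $\gtrsim\varepsilon^{-1/2}$ |
| Metropolis, best step-length law | none | $\asymp\log^2(1/\varepsilon)$ |
| Reflective and Newtonian ECMC | $\log(1/\varepsilon)$ | $\gtrsim\log(1/\varepsilon)$ |
| Forward ECMC | $\log(1/\varepsilon)$ | $\asymp\log(1/\varepsilon)$ |
| Best local single-disk algorithm | none | $\asymp\log(1/\varepsilon)$ |
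| Collective ECMC | none | $O(1)$ |

*Table 1. Escape times as $\varepsilon\to0$. Theorems 1 and 2 give the precise statements and hypotheses.*

Section 2 collects the geometry of packings. Section 3 defines the algorithms, then states and proves the bounds. Section 4 discusses their meaning and their limits, and Section 5 concludes.

## 2 Locally stable packings

We consider $N\ge2$ disks of radius $\sigma=1-\varepsilon$ in a periodic square box of side $L\ge8$. The sample space $\Omega_\varepsilon$ consists of the configurations $x=(x_1,\dots,x_N)$ whose pair distances are all at least $2\sigma$. A *contact* is an ordered pair $(a,b)$ at distance $2\sigma$, and $n_{ab}$ is the unit vector from $a$ to $b$. By compactness, any neighborhood of $\Omega_0$ contains $\Omega_\varepsilon$ for small $\varepsilon$.

### 2.1 Local stability: cages

A packing $x^*\in\Omega_0$ is *locally stable* if
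$$\alpha:=\min_i\ \min_{|e|=1}\ \max_{j\text{ in contact with }i} n_{ij}\cdot e>0 .$$
Thus $\alpha$ is the cosine of half the maximum opening angle. We fix such a packing, for example a Böröczky packing, and put
$$u_i=x_i-x_i^*,\qquad S=2\varepsilon+\max_i|u_i|,\qquad \Lambda=3/\alpha .$$
A *local single-disk move* displaces one disk, either continuously within $\Omega_\varepsilon$ or by a jump of length at most $\alpha$.

**Lemma 1.** *If $S\le\alpha^2/2$, a local single-disk move displaces its disk by at most $\Lambda S$ and increases $S$ by at most a factor $\Lambda$.*

*Proof.* For unit vectors with $n\cdot e\ge\alpha$, and for $0\le s\le2\alpha$,
$$|2n-se|^2\le4-2\alpha s\le(2-\alpha s/2)^2. \tag{1}$$
Suppose that disk $i$ is at $x_i^*+se$ with $s\le2\alpha$, and choose a contact $j$ of $x^*$ with $n_{ij}\cdot e\ge\alpha$. Absence of overlap requires $2-2\varepsilon\le2-\alpha s/2+|u_j|$, so $s\le2S/\alpha$. The range $2S/\alpha<s\le2\alpha$ is therefore forbidden. A continuous move cannot cross it, and a jump ends at $s\le S+\alpha\le2\alpha$. Hence $|u_i|\le2S/\alpha$ after the move, which gives both claims. ∎

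### 2.2 Collective instability: regular boxes

An *opening vector* of $x\in\Omega_0$ is a $w\in\mathbb R^{2N}$ with $(w_b-w_a)\cdot n_{ab}>0$ for every contact. We call $L$ *regular* if every $x\in\Omega_0$ has an opening vector. This is the regularity condition in the Morse theory of Baryshnikov, Bubenik and Kahle [16], who also note that critical values are isolated. We include a proof for the periodic box.

We use Gordan's alternative: a linear subspace of $\mathbb R^m$ either contains a vector with all entries positive, or is orthogonal to a nonzero vector with nonnegative entries.

**Lemma 2.** *For given $N$, all but finitely many $L\ge8$ are regular.*

*Proof.* Put $y=x/L\in[0,1]^{2N}$. A contact is an equation $g_e(y)=4/L^2$, where $g_e(y)=|y_j-y_i+z|^2$ and the label $e=(i,j,z)$ has $z\in\{-1,0,1\}^2$. If there is no opening vector, then for some set $F$ of labels, $\mu=4/L^2$ occurs in a solution $(y,\mu,\omega)$ of
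$$g_e(y)=\mu\ \ (e\in F),\qquad \sum_{e\in F}\omega_e\nabla g_e(y)=0,\qquad\sum_{e\in F}\omega_e=1 .$$
The solutions form a real algebraic set. Such a set has finitely many components, each connected by piecewise smooth paths [17, Chap. 2]. Along such a path, $\dot\mu=\sum_e\omega_e\nabla g_e\cdot\dot y=0$. Each of the finitely many sets $F$ thus gives finitely many values of $\mu$. ∎

The Böröczky packings of [6] come in families whose box size sweeps an interval as the attenuation parameter varies [6, Table 1]. Only finitely many box sizes in each interval are irregular.

For a contact $(a,b)$, let $\nu\in\mathbb R^{2N}$ be the unit vector with components $-n_{ab}/\sqrt2$ at $a$, $n_{ab}/\sqrt2$ at $b$, and zero elsewhere. An opening vector remains valid near its configuration. For regular $L$, a partition of unity therefore gives a smooth field $W$ and a constant $\kappa>0$ such that, for all small $\varepsilon\ge0$,
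$$|W|\le1,\qquad W(x)\cdot\nu\ge\kappa\quad\text{at every contact of every }x\in\Omega_\varepsilon. \tag{2}$$

## 3 MCMC algorithms and $\varepsilon$-relaxed configurations

### 3.1 Local hard-disk MCMC algorithms

#### 3.1.1 Reversible algorithms: fixed range, multiscale, heat bath

A *block* is either one coordinate of one disk ($p=1$, the cross-shaped displacement set) or both coordinates of one disk ($p=2$, the square-shaped set). The Metropolis algorithm of range $\delta\le\alpha/2$ adds a uniform vector of $[-\delta,\delta]^p$ to a random block, unless this creates an overlap.

The *multiscale Metropolis algorithm* draws $\delta$ anew for each trial, uniformly among the powers of two in $[\varepsilon^{2N+2},\alpha/2]$. This adapts the harmonic step distribution of [11].

The *heat-bath algorithm* picks a random coordinate and resamples it uniformly on the connected overlap-free segment through its current value.

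All three algorithms are reversible for the uniform measure.

#### 3.1.2 Single-disk ECMC: straight, reflective, forward

One active disk $a$ flies in a straight line until it hits a disk $b$, which becomes active. With $n=n_{ab}$ and $n^\perp$ its rotation by $+\pi/2$, write the incoming direction as
$$v^-=\sqrt{1-U^2}\,n+sU\,n^\perp,\qquad s=\pm1,\quad U\in(0,1).$$
The *forward rule*, in the version used in [6], draws a uniform $U'\in(0,1)$ and gives $b$ the direction
$$v^+=\sqrt{1-U'^2}\,n-sU'\,n^\perp .$$
The reflective rule takes $U'=U$, and the straight rule takes $v^+=v^-$.

*$\zeta$-forward ECMC* applies the forward rule with probability $\zeta>0$, and otherwise a fixed one of the two other rules. Forward ECMC is the case $\zeta=1$. The first active disk and its direction are uniformly random, and there are no resamplings.

*Straight ECMC* uses the straight rule in chains of total length $\tau_{\rm chain}$ along a coordinate axis.

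#### 3.1.3 Collective ECMC

All disks move, with a velocity $v\in\mathbb R^{2N}$ that is redrawn from the standard Gaussian law at the start of each period of duration $\tau$. At a contact with $v\cdot\nu<0$, we set
$$v\leftarrow v+(R-v\cdot\nu)\,\nu ,$$
where $R$ is a fresh variable with the Rayleigh density $Re^{-R^2/2}$. Only the two colliding disks change velocity. Simultaneous collisions are treated one at a time.

This is the direct-sampling kernel of [4], applied in the full configuration space. It maps the incoming equilibrium flux onto the outgoing one, so the uniform measure times the Gaussian is invariant.

### 3.2 Escape times

#### 3.2.1 Definitions and results

As in [6], let $d(x)=\max_i\min_{j\ne i}|x_i-x_j|$, and fix a threshold $\gamma>0$. The escape time $t_{\rm esc}$ is the number of moves up to and including the one during which $d$ first exceeds $2(1+\gamma)$. A move is a trial, a heat-bath update or a flight. For collective ECMC, each collision counts as one move and each resampling as $N$ moves.

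Unless stated otherwise, the initial configuration is uniform in
$$\mathcal B_\varepsilon=\{x:\ |u_i|<\varepsilon\text{ for all }i\}\subset\Omega_\varepsilon .$$
This is the space of relaxed configurations of [6, Sect. 4.1.2], and it has volume $(\pi\varepsilon^2)^N$. Positive constants $c,C$ may depend on $N,L,x^*,\gamma,\zeta$, but never on $\varepsilon$. We write $r=\min(\gamma,\alpha^2/2)$.

**Theorem 1 (lower bounds).** *For every $L\ge8$ and $\gamma>0$, all small $\varepsilon$, and all $\theta\in(0,1)$:*

*(a) Every sequence of local single-disk moves from $\mathcal B_\varepsilon$ has $t_{\rm esc}>\log(r/3\varepsilon)/\log\Lambda$.*

*(b) Consider a single-disk Metropolis algorithm whose trial lengths are drawn, independently of the past, from any law on $[0,\alpha]$. The law may depend on $\varepsilon$. Then $\mathbb P\big(t_{\rm esc}\le c\,\theta\log^2(1/\varepsilon)\big)\le2\theta$, with $c$ independent of the law.*

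*(c) For every fixed range $\delta\le\alpha/2$, the Metropolis algorithm has $\mathbb P(t_{\rm esc}\le\theta T_p)\le C(\theta+\varepsilon)$, where $C$ is independent of $\delta$ and*
$$T_p=\big(\varepsilon^2\log(1/\varepsilon)\big)^{-p/(p+2)} .$$

*(d) Straight ECMC has $t_{\rm esc}\ge c\,\varepsilon^{-1/2}$, uniformly in $\tau_{\rm chain}$.*

**Theorem 2 (upper bounds).** *Let $L$ be regular. For every sufficiently small $\gamma>0$ and all small $\varepsilon$:*

*(a) From any initial distribution on $\Omega_\varepsilon$ with density at most $M$, both $\zeta$-forward ECMC and the heat-bath algorithm satisfy*
$$\mathbb P(t_{\rm esc}>t)\le CMe^{-ct}.$$
*In particular, from $\mathcal B_\varepsilon$, $\ \mathbb E\,t_{\rm esc}\le C\log(1/\varepsilon)$.*

*(b) The multiscale Metropolis algorithm satisfies $\mathbb P\big(t_{\rm esc}>C\log^2(1/\varepsilon)\big)\le C\varepsilon$.*

*(c) For a period $\tau$ that does not depend on $\varepsilon$, and from every initial configuration, collective ECMC satisfies*
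$$\mathbb E\,t_{\rm esc}\le10N+32/\kappa^2 .$$
*This also holds for $\varepsilon=0$.*

Throughout the proofs we take $\varepsilon\le\gamma/2$. In Theorem 2 we also take $\gamma\le1/2$.

We use two standard facts. First, the Azuma–Hoeffding inequality: a sum of $K$ martingale differences, each conditionally confined to an interval of length $\ell$, is at least $y>0$ with probability at most $\exp(-2y^2/K\ell^2)$. Second, a straight line meets an annulus of radii $r_1<r_2$ in a set of length at most $2\sqrt{r_2^2-r_1^2}$. For the radii $2\sigma$ and $2(1+\gamma)$, this length is at most
$$8\sqrt\gamma. \tag{3}$$

#### 3.2.2 Escape times—lower bounds

*Proof of Theorem 1.* Since $d\le2+2\max_i|u_i|$, escape requires $\max_i|u_i|>\gamma$, and hence $S>r$.

(a) Initially $S\le3\varepsilon$. By Lemma 1, $S\le3\varepsilon\Lambda^t$ during the first $t$ moves, as long as this bound is at most $r$.

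(b) We account for each length scale separately, as in [11]. Let $s_j=3\varepsilon(2\Lambda)^j$ for $0\le j\le J$, with $J\asymp\log(1/\varepsilon)$ the largest index such that $s_J\le r$. Let $t_j$ be the first time at which $S>s_j$, so that $t_{\rm esc}\ge t_J$.

By Lemma 1, $S\le s_j/2$ at time $t_{j-1}$. The moves accepted between $t_{j-1}$ and $t_j$ thus have total length at least $s_j/2$, and each has length at most $\Lambda s_j$. If $\xi$ is a trial length, Markov's inequality gives
$$\mathbb P(t_j-t_{j-1}\le t)\le2t\,m_j,\qquad m_j=\mathbb E\big[\xi/s_j;\ \xi\le\Lambda s_j\big].$$
Summing a geometric series inside the expectation gives $\sum_jm_j\le2\Lambda$. At least $J/2$ levels therefore have $m_j\le4\Lambda/J$. Each of these is crossed within $\theta J/8\Lambda$ trials with probability at most $\theta$. With probability at least $1-2\theta$, at least half of them take longer, and then $t_{\rm esc}>\theta J^2/32\Lambda$.

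(c) Put $\delta_*=\varepsilon T_p^{1/p}$, so that $T_p\delta_*^2=1/\log(1/\varepsilon)$. If $\delta\ge\delta_*$, each trial up to the first acceptance succeeds with probability at most $(3\Lambda\varepsilon/\delta)^p\le C/T_p$, by Lemma 1. This gives the claim.

If $\delta<\delta_*$, we may assume $\delta\le\gamma/6$. Consider first the stationary chain $(X_k)$. Let $D_k$ be the $k$th increment of one coordinate, and let $b(x)$ be its conditional mean. By reversibility,
$$Y=\sum_{k\le s}\big(D_k-b(X_{k-1})\big),\qquad Y^*=\sum_{k\le s}\big(-D_k-b(X_k)\big)$$
are sums of forward and backward martingale differences, respectively. Moreover,
$$2\sum_{k\le s}D_k=Y-Y^*+b(X_0)-b(X_s).$$
Escape by time $t$ requires $|\sum_{k\le s}D_k|\ge\gamma/3$ for some coordinate and some $s\le t$. Then $|Y|$ or $|Y^*|$ is at least $\gamma/6$. The initial law is at most $C\varepsilon^{-2N}$ times the stationary law, so
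$$\mathbb P(t_{\rm esc}\le t)\le C\varepsilon^{-2N}\,t\,\exp\!\big(-\gamma^2/72t\delta^2\big).$$
For $t=\theta T_p$ and $\theta\le\gamma^2/(72(2N+2))$, this is at most $C\varepsilon$. Larger $\theta$ are covered by increasing $C$.

(d) During the first chain, with direction $e$, let $p_i\ge0$ be the displacement of disk $i$. Choose a contact $j$ of $x^*$ with $n_{ij}\cdot e\ge\alpha$. By (1), the value $p_i-p_j=9\varepsilon/\alpha$ would produce an overlap, so it is never reached. Each flight thus raises $\max_ip_i$ by at most $9\varepsilon/\alpha$.

Finishing the chain requires $\max_ip_i\ge\tau_{\rm chain}/N$, and escaping during it requires $\max_ip_i\ge\gamma/2$. Also, no flight is longer than $\tau_{\rm chain}$. Hence
$$t_{\rm esc}\ge\max\Big[\frac{\alpha}{9\varepsilon}\min\Big(\frac{\tau_{\rm chain}}N,\frac\gamma2\Big),\ \frac{\gamma}{2\tau_{\rm chain}}\Big]\ge c\,\varepsilon^{-1/2}.\qquad∎$$

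#### 3.2.3 Escape times—forward ECMC

We construct a bounded observable that is nearly constant along short flights, but that increases on average at every collision. A long run of short flights must then be rare.

For a function $H(x,i,v)$ of the configuration, the active disk and its direction, define
$$\Delta_H(x,a,b,s)=\int_0^1H(x,b,v^+)\,dU'-\int_0^1H(x,a,v^-)\,dU ,$$
where $v^+$ is given by the forward rule.

**Lemma 3 (virial function).** *Let $L$ be regular. There are constants $c_0,\lambda>0$ and a continuous function $H$, with $|H|\le1$ and $\lambda$-Lipschitz in $x$, such that $\Delta_H\ge c_0$. This holds for both signs $s$, at every contact of every $x\in\Omega_\varepsilon$, for all small $\varepsilon$.*

*Proof.* Fix $x\in\Omega_0$ with an opening vector $w$. We first find continuous functions $h_i(v)$ such that $\Delta_h(x,a,b,s)>0$ for all contacts and signs.

Suppose there are none. By Gordan's alternative, there are weights $\omega_{abs}\ge0$, not all zero, with $\sum\omega_{abs}\Delta_h(x,a,b,s)=0$ for all $h$. For each disk $i$, this is an equality of measures on the circle of directions:
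$$\sum_{b,s}\omega_{ibs}\,\mathrm{Law}(v^-\mid i,b,s)=\sum_{a,s}\omega_{ais}\,\mathrm{Law}(v^+\mid a,i,s). \tag{4}$$
Each law has density $v\cdot n$ on a quarter circle adjacent to $n$. This density is discontinuous only at $v=n$.

Put $j_{ab}=\omega_{ab+}-\omega_{ab-}$. At $v=n_{ib}$, the density on the left of (4) jumps by $j_{ib}$. The density on the right jumps by $-j_{ai}$ if some contact $(a,i)$ has $n_{ai}=n_{ib}$, and it is continuous otherwise. So $j_{ib}=-j_{ai}$ in the first case, and $j_{ib}=0$ in the second.

Follow this straight line of contacts backwards. It cannot close into a cycle, because the positive numbers $(w_b-w_a)\cdot n$ would then sum to zero. It therefore ends, and all $j_{ab}$ vanish.

The weights thus do not depend on $s$. But the choice $h_i(v)=w_i\cdot v$ gives
$$\sum_{s=\pm1}\Delta_h(x,a,b,s)=\frac\pi2\,(w_b-w_a)\cdot n_{ab}>0$$
at every contact, which is a contradiction.

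By continuity, the functions $h_i$ give a positive lower bound on $\Delta_h$ in a neighborhood of $x$. We choose it so small that no other pair comes within distance $2$. Finitely many such neighborhoods cover $\Omega_0$, and hence $\Omega_\varepsilon$. Since $\Delta_H$ is linear in $H$ at fixed $x$, a smooth partition of unity glues the local functions together. Finally, we rescale to obtain $|H|\le1$. ∎

Let $z_k=(e_k,U_k)$ be the incoming state at the $k$th event, where $e_k$ records $(x,a,b,s)$. The *flux measure* on these states is the product of the area measure on the contact surfaces, the counting measure in $(a,b,s)$, and $dU=(v^-\cdot n)\,d\varphi$, where $\varphi$ is the angle of $v^-$. Its total mass is bounded uniformly in $\varepsilon$. Let $\mu$ be its normalization.

Each collision rule maps incoming flux to outgoing flux. A flight is the billiard map of one disk among fixed obstacles, which is defined almost everywhere and preserves flux. So $\mu$ is stationary for $(z_k)$ under all three rules. Under $\mu$, the variable $U_k$ is uniform and independent of $e_k$.

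Put $\ell_0=\min(1,c_0/2\lambda)$, and call a flight *short* if its length is at most $\ell_0$. For the forward rule, define an operator on $L^2(\mu)$ by
$$Q_{\rm f}\,g(z)=\mathbb E\big[g(z_2);\ \text{the flight from }z_1\text{ to }z_2\text{ is short}\ \big|\ z_1=z\big].$$

**Lemma 4.** *For $K\ge8/c_0$, we have $\|Q_{\rm f}^K\|\le2\exp(-c_0^2K/256)$.*

*Proof.* Start from $\mu$, and let $H_k^-$ and $H_k^+$ be the values of $H$ just before and just after event $k$. Put
$$Y=\sum_{k\le K}\big(H_k^+-\mathbb E[H_k^+\mid e_k]\big),\qquad Y^*=\sum_{k\le K}\big(H_k^--\mathbb E[H_k^-\mid e_k]\big).$$
The $U_k'$ are fresh, so $Y$ is a sum of martingale differences given $z_1$.

For $Y^*$, use the decreasing $\sigma$-fields $\mathcal G_k=\sigma(e_k,U'_k,U'_{k+1},\dots)$. All states $z_j$ with $j>k$ are $\mathcal G_k$-measurable, whereas $U_k$ is independent of $\mathcal G_k$. So $Y^*$ is a sum of backward martingale differences given $\mathcal G_K$, which determines $z_{K+1}$.

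Let $A$ be the event that the $K$ flights from $z_1$ to $z_{K+1}$ are all short. A flight changes neither the active disk nor its direction. On $A$, we therefore have $|H_k^+-H_{k+1}^-|\le c_0/2$. Lemma 3 and telescoping give
$$c_0K+Y-Y^*\le\sum_{k\le K}(H_k^+-H_k^-)\le2+c_0K/2 .$$
On $A$, then, either $-Y\ge c_0K/8$ or $Y^*\ge c_0K/8$. By the Azuma–Hoeffding inequality, each alternative has probability at most $\exp(-c_0^2K/128)$. This holds conditionally on $z_1$ for the first, and conditionally on $z_{K+1}$ for the second.

Apply the Cauchy–Schwarz inequality to each alternative, keeping its indicator with $f(z_1)$ or $g(z_{K+1})$, respectively. This yields
$$|\langle f,Q_{\rm f}^Kg\rangle|=\big|\mathbb E[f(z_1)g(z_{K+1});A]\big|\le2e^{-c_0^2K/256}\|f\|\,\|g\|.\qquad∎$$

*Proof of Theorem 2(a) for ECMC.* A flight that is not short causes escape. Indeed, take a piece of it of length $\ell_0$. Any center within distance $2(1+\gamma)$ of this piece lies within $7/2$ of its midpoint. The centers are at least $1$ apart, so there are at most $64$ of them. By (3), they exclude a length of at most $512\sqrt\gamma$. If $512\sqrt\gamma<\ell_0$, the active disk is at some moment farther than $2(1+\gamma)$ from all others.

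For $\zeta$-forward ECMC, the short-flight operator is $Q=\zeta Q_{\rm f}+(1-\zeta)Q_{\rm d}$, where $Q_{\rm d}$ belongs to the deterministic rule. Stationarity gives $\|Q_{\rm f}\|,\|Q_{\rm d}\|\le1$. Choose $K_0$ with $\|Q_{\rm f}^{K_0}\|\le1/2$. Expanding the power gives $\|Q^{K_0}\|\le1-\zeta^{K_0}/2$, and so $\|Q^K\|\le Ce^{-cK}$.

The phase-space volume $dx\,d\varphi$ is the flux measure times the distance to the next collision. On the event that the initial flight is short, $z_1$ therefore has density at most $CM$ with respect to $\mu$. Hence
$$\mathbb P(t_{\rm esc}>K+1)\le CM\langle1,Q^K1\rangle\le CMe^{-cK}.$$
Summing this tail with $M=(\pi\varepsilon^2)^{-N}$ gives the bound on the mean. ∎

#### 3.2.4 Escape times—multiscale Metropolis and heat bath

Let $\rho(x)=\min_{i\ne j}|x_i-x_j|-2\sigma$ be the smallest gap. We show that moves on the scale $\rho$ suffice to leave the region where $\rho$ is small. The idea of matching the step size to the distance from the boundary is taken from [10], which treats convex bodies.

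Below, $h$ runs over powers of two, and norms refer to Lebesgue measure on $\Omega_\varepsilon$. For an integer $q$, define
$$\mathcal D_h(f)=\sum_{\text{blocks }b}\ \int_{h/2\le\rho(y)\le(q+3)h}\mathbb E\big(f(y+\xi_b)-f(y)\big)^2\,dy ,$$
where $\xi_b$ displaces block $b$ uniformly in $[-h/4,h/4]^p$. None of these displacements creates an overlap, even along the way.

**Lemma 5 (Hardy inequality).** *Let $L$ be regular. There are $q$, $C$ and $h_0\le\alpha$ such that the following holds for small $\varepsilon$. If $f\in L^2$ vanishes where $\rho\ge2h_0$, and $h_1\le h_0$, then*
$$\|f\|^2\le C\sum_{h_1\le h\le h_0}\mathcal D_h(f)+2\int_{\rho<h_1}f^2 .$$

*Proof.* By regularity and compactness, $\Omega_\varepsilon$ is covered by open sets $O_1,\dots,O_m$, independent of $\varepsilon$, with the following property. To each $O_l$ belongs a small cube $V_l\subset\mathbb R^{2N}$ around an opening vector, whose elements satisfy $\max_i|v_i|\le1/4$. There are constants $\kappa_1\in(0,1]$ and $t_0,r_0>0$ such that, for $x\in O_l$, $v\in V_l$ and $0\le t\le t_0$,
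$$\min\big(\rho(x)+\kappa_1t,\ r_0\big)\le\rho(x+tv)\le\rho(x)+t/2 . \tag{5}$$
To obtain this around a point of $\Omega_0$, note that its contacts open at rate at least $\kappa_1$, while all other gaps stay above $r_0$.

We choose $q\ge2$ below, and then $h_0\le\alpha$ with $2qh_0\le t_0$ and $(q+2)h_0<r_0$. Let $A_{h,l}=\{x\in O_l:h\le\rho(x)<2h\}$. For $x\in A_{h,l}$, $h\le h_0$ and $t\le2qh$, the upper bound in (5) is below $r_0$. Hence $\rho(x+tv)\ge\rho(x)+\kappa_1t$.

Average the inequality
$$f(x)^2\le2f(x+khv)^2+2\big(f(x+khv)-f(x)\big)^2 \tag{6}$$
over $v\in V_l$ and $k\in\{q+1,\dots,2q\}$. Then integrate over $A_{h,l}$, and sum over $l$ and over $h_1\le h\le h_0$.

In the first term, substitute $y=x+khv$. For given $y,v,h,l$, at most $2/\kappa_1$ values of $k$ have $y-khv\in A_{h,l}$, because each step $hv$ raises $\rho$ by at least $\kappa_1h$. Also $\kappa_1qh\le\rho(y)\le2qh$, so at most $2+\log_2(1/\kappa_1)$ values of $h$ occur for a given $y$. The first term thus contributes at most
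$$\frac{4m\,\big(2+\log_2(1/\kappa_1)\big)}{\kappa_1q}\,\|f\|^2 .$$
We fix $q$ so that this is at most $\|f\|^2/2$.

In the second term, go from $x$ to $x+khv$ in $k$ rounds, each of which adds $hv$ block by block. This takes at most $4qN$ steps, and all intermediate points have $h/2\le\rho\le(q+3)h$. For fixed $v$, each intermediate point is a fixed translate of $x$. For uniform $v\in V_l$, the law of each step is bounded by a constant times that of $\xi_b$. By the Cauchy–Schwarz inequality, the second term contributes at most $C\sum_h\mathcal D_h(f)$.

Thus $\int_{\rho\ge h_1}f^2\le\frac12\|f\|^2+C\sum_h\mathcal D_h(f)$, which gives the claim. ∎

*Proof of Theorem 2(b), and of 2(a) for the heat bath.* Take $\gamma\le h_0/2$, so that every configuration with $\rho\ge2h_0$ has escaped. Let $P$ be the transition operator and $\mathcal E(f)=\langle f,(I-P)f\rangle$ its Dirichlet form. Let $f_t(x)$ be the probability that the chain started at $x$ has not escaped after a Poisson number of moves with mean $t$. Then $0\le f_t\le1$, and $f_t$ vanishes where $\rho\ge2h_0$. For an initial density $f_{\rm in}$,
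$$\frac d{dt}\|f_t\|^2=-2\mathcal E(f_t),\qquad\mathbb P(t_{\rm esc}>2t)\le2\|f_{\rm in}\|\,\|f_t\| . \tag{7}$$
The inequality holds because the Poisson number is at most $2t$ with probability at least $1/2$.

The multiscale algorithm has $J\le C\log(1/\varepsilon)$ ranges. Matching $\delta$ with $h/4$ gives
$$\mathcal E(f)\ge\frac1{4NJ}\sum_{h_1\le h\le h_0}\mathcal D_h(f),\qquad\text{with }h_1\le8\varepsilon^{2N+2}.$$
The set $\{0\le\rho<h_1\}$ has volume at most $Ch_1$. Lemma 5 and (7) then give $\|f_t\|^2\le Ce^{-ct/J}+Ch_1$. Since $\|f_{\rm in}\|\le\varepsilon^{-N}$, part (b) follows with $t=C\log^2(1/\varepsilon)$.

For the heat bath, $\mathcal E(f)=\frac1{2N}\sum_b\|f-\Pi_bf\|^2$, where $\Pi_b$ averages over the free segment of coordinate $b$. In $\mathcal D_h$, the points $y$ and $y+\xi_b$ lie on the same segment, so
$$\mathcal D_h(f)\le4\sum_b\int_{h/4\le\rho\le(q+4)h}(f-\Pi_bf)^2 .$$
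Each point lies in a bounded number of these layers. Lemma 5 with $h_1\to0$ gives $\|f_t\|^2\le C\mathcal E(f_t)$, so $\|f_t\|$ decays exponentially. The claim follows from (7) and $\|f_{\rm in}\|\le M^{1/2}\le CM$. ∎

#### 3.2.5 Escape times—collective ECMC

*Proof of Theorem 2(c).* Let $\lambda_W>0$ be a Lipschitz constant of the field $W$ in (2), and put $\tau=\kappa/4\lambda_W$. Consider one period, from an arbitrary configuration, with initial velocity $v^{(0)}$. Let $K$ be its number of collisions.

*The number of collisions.* Up to the $k$th collision, the squared speed is at most
$$E=|v^{(0)}|^2+\sum_{j\le k}R_j^2 .$$
The observable $W(x)\cdot v$ increases by at least $\kappa R_j$ at collision $j$. Between collisions, it loses at most $\lambda_W\tau E=\kappa E/4$ in total. Its net change is at most $2\sqrt E\le\kappa E/4+4/\kappa$. Therefore
$$\sum_{j\le k}\big(R_j-R_j^2/2\big)\le|v^{(0)}|^2/2+4/\kappa^2\qquad\text{for all }k\le K .$$
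Each summand has mean $\sqrt{\pi/2}-1>1/4$, and $R_j$ is independent of whether collision $j$ takes place. Wald's identity for $\min(K,k)$, followed by $k\to\infty$, gives
$$\mathbb E\,K\le4N+16/\kappa^2 . \tag{8}$$

*The probability of escape.* Let $\bar K=\lceil16N+64/\kappa^2\rceil$ and $\eta=1/(16N\bar K)$. By (8), $\mathbb P(K>\bar K)\le1/4$.

For $j\ne1$, the relative speed $|v_j-v_1|$ is initially below $\eta$ with probability at most $\eta^2/4$. If a collision involves disk $1$ or disk $j$, the new relative velocity is a vector determined by the past, plus $R$ times a vector of norm at least $1/\sqrt2$. The density of $R$ is at most $e^{-1/2}$, so the new speed is below $\eta$ with probability at most $2\eta$. Other collisions leave it unchanged. Since $N(\eta^2/4+2\bar K\eta)\le1/4$, with probability at least $1/2$ we have $K\le\bar K$ and all these speeds remain at least $\eta$.

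In that case, the period contains a collision-free interval of duration $\tau'=\tau/(\bar K+1)$. In this interval, disk $j$ moves on a straight line relative to disk $1$, at a speed $V\ge\eta$. Cut this path into at most $1+V\tau'$ pieces of length at most $1$. Because $L\ge8$, each piece comes within $2(1+\gamma)$ of at most one periodic image of disk $1$. By (3), the two disks spend a time of at most $8\sqrt\gamma\,(1/\eta+\tau')$ within that distance. If $8N\sqrt\gamma\,(1/\eta+\tau')<\tau'$, disk $1$ is at some moment farther than $2(1+\gamma)$ from all others.

Whatever the past, each period thus produces escape with probability at least $1/2$, and it costs on average at most $N+\mathbb E K$ moves. The expected number of periods is at most $2$, and (8) gives the theorem. ∎

## 4 Discussion

### 4.1 Analysis of the escape times

Theorems 1 and 2 relate each class to one feature of the algorithm.

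- With a fixed range, a step cannot be both small enough to fit the initial cage and large enough to leave quickly. The cost is a power of $1/\varepsilon$.
- With a random range, the chain must cross about $\log(1/\varepsilon)$ scales and guess each of them. The cost is $\log^2(1/\varepsilon)$.
- When the cage itself sets the step, no guessing is needed. One logarithm remains, because a single-disk move raises $S$ by only a bounded factor. The heat bath shows that this class contains reversible algorithms.
- When all disks move, a single flight can open every contact, and the logarithm disappears.

Qualitatively, the last point is to be expected from the collision bounds of [12, 13]. Theorem 2(c) adds an actual escape, from every initial configuration, at a cost that is linear in $N$ and in $\kappa^{-2}$.

Gridlock, a diverging event rate, was observed in [6] for the deterministic collision rules, and randomizing the events was suggested there as a cure for Newtonian ECMC. Subsection 3.2.3 establishes such a cure for the straight and reflective rules. Any positive fraction of forward events gives the runs of short flights an exponential tail in equilibrium, uniformly in $\varepsilon$.

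### 4.2 Scope of the results

The upper bounds require a regular box. Some hypothesis is necessary, since no continuous dynamics escapes from a slightly relaxed, collectively stable packing. Lemma 2 leaves only finitely many exceptions for each $N$, but it does not decide whether a given box, such as one simulated in [6], is among them.

The upper bounds hold for a sufficiently small threshold $\gamma$ that is independent of $\varepsilon$. We have not shown that the value $\gamma=0.1$ of [6] is small enough. Except in Theorem 2(c), they also use a start with a density, rather than the single point $x^*$. All bounds concern $\varepsilon\to0$ at fixed $N$, and constants such as $\alpha$ and $\kappa$ depend on the system.

For the fixed-range Metropolis algorithm, and for straight, purely reflective and Newtonian ECMC, we obtain only lower bounds. For the Metropolis algorithm they have the predicted exponents. For straight ECMC, our exponent $1/2$ falls short of the predicted $2/3$.

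## 5 Conclusion

We have proved the logarithmic escape law predicted for forward ECMC, and shown that it is optimal among local single-disk algorithms. The power laws of the Metropolis algorithm come from its fixed range, and the best step-length distribution replaces them by $\log^2(1/\varepsilon)$. Collective ECMC escapes faster than any algorithm in the logarithmic class, in a mean number of events that stays bounded as $\varepsilon\to0$. Upper bounds for purely reflective and Newtonian ECMC remain open. Their events contain no fresh randomness, so the martingale argument does not apply to them.
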